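\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Patterns of canonical projection tilings:\\ arbitrary slopes and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
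We determine when a $d$-plane of $\R^n$ is characterized, among all the $d$-planes, by finitely many patterns of its digitization.
Bédaride and Fernique solved this problem among generic planes, by an algebraic condition on coincidences.
Their condition turns out to be insufficient in general.
The right one is Diophantine: it bears on the lattice width of the regions which open when coincidences break.
We then prove that no effective condition exists, whether or not the competing tilings are assumed to be planar.
In particular, the existence of strong local rules is undecidable for algebraic slopes of codimension two in a fixed dimension.
\end{abstract}

\section{Introduction}

A {\em canonical projection tiling} is obtained by thickening a $d$-plane of $\R^n$, its {\em slope}, by a unit cube, and by keeping the $d$-dimensional faces of $\Z^n$ which fall into the resulting tube.
Such tilings are also called {\em planar}.
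Sturmian words, Ammann-Beenker tilings and Penrose tilings arise in this way (see \cite{BG13}).

These tilings are a standard model of quasicrystals.
Since a quasicrystal is held together by short range forces, one wants to know which slopes can be enforced by {\em local rules}.
Many necessary or sufficient conditions are known \cite{Bur88,Kat88,Lev88,Soc90,Kat95,Le97,BF15a,BF15b,BF17,KK19}.
Tiles are not decorated here; see \cite{FS19} for the decorated case.

Let $G(n,d)$ be the set of linear $d$-planes of $\R^n$.
A slope $E$ is {\em characterized by patterns} among a class of tilings if one can forbid finitely many patterns, none of which occurs in the canonical projection tilings of slope $E$, so that every remaining tiling of the class is planar with slope $E$.
For the class of all tilings, one speaks of {\em strong local rules}.

Call a slope {\em generic} if it lies in no proper rational subspace.
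Bédaride and Fernique \cite{BF20} proved that a generic slope is characterized by patterns among the planar tilings with a generic slope if and only if it is characterized by its {\em coincidences}.
The latter are polynomial equations, so that the condition is effective.
They left open whether the restrictions to generic slopes and to planar tilings can be lifted, and they knew of no example where the first one matters.

Our first result removes genericity.
When the slope moves from $E$ to $F$, a coincidence may open into a small region, which corresponds to a forbidden pattern.
We measure these regions by their {\em width} $\wdt(F)$ along the integer vectors orthogonal to $F$.
This number is given by an explicit formula which involves finitely many coincidences of $E$ (Definition~\ref{def:width}).

\begin{theorem}\label{th:width}
Let $E\in G(n,d)$ and $\mathcal{F}\subset G(n,d)$ be arbitrary.
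Then $E$ is characterized by patterns among the planar tilings with a slope in $\mathcal{F}$ if and only if
$$
\liminf_{F\to E,\ F\in\mathcal{F}\setminus\{E\}}\wdt(F)>0 .
$$
\end{theorem}

A lower limit over the empty set is infinite.
If $F$ is generic, then $\wdt(F)$ is zero when $F$ has the coincidences of $E$, and infinite otherwise.
For generic slopes we thus recover the criterion of \cite{BF20}, in the form: $E$ is an isolated solution of its coincidence equations.

For $\mathcal{F}=G(n,d)$ the answer is different.
For $2$-planes of $\R^4$, only the linear equations known as {\em subperiods} count (Corollary~\ref{cor:octagonal}), and the main example of \cite{BF20} is not characterized by patterns among all the planar tilings.
In higher dimension, Diophantine approximation really enters: an explicit $5$-plane of $\R^7$ has strong local rules if and only if $\sqrt[4]{2}$ has bounded partial quotients (Corollary~\ref{cor:roots}).

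One could still hope for an effective criterion, among planar tilings or among all tilings.
Our second result rules out both.
A slope is {\em nondegenerate} if none of its Grassmann coordinates is zero.

\begin{theorem}\label{th:undecidable}
From any Diophantine equation one can compute an integer $n$ and an algebraic slope $E\in G(n,n-2)$ which is generic, nondegenerate, without rational direction and characterized by coincidences, and such that:
\begin{itemize}
\item if the equation has no integer solution, then $E$ has strong local rules;
\item otherwise, $E$ is not even characterized by patterns among the periodic planar tilings.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:undecidable}
There is $n$ such that no algorithm decides whether an algebraic slope in $G(n,n-2)$ is characterized by patterns among planar tilings, and no algorithm decides whether it has strong local rules.
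\end{corollary}

Let us state the limits of these results.
When $E$ is not generic, the patterns depend on the position of the plane, and we allow those of all the planes parallel to $E$.
We thus treat generalized Penrose tilings, not the Penrose tilings alone.
Among all tilings, we obtain an exact criterion only for the slopes of Section~\ref{sec:planarity}.
Last, Corollary~\ref{cor:undecidable} says nothing about small values of $d$.

Section~\ref{sec:tilings} fixes the setting and Section~\ref{sec:coincidences} defines the width.
Theorem~\ref{th:width} is proved in Sections~\ref{sec:p2c} and~\ref{sec:c2p}.
Section~\ref{sec:codim2} applies it to a family of slopes of codimension two, for which Section~\ref{sec:planarity} deals with non-planar tilings.
Sections~\ref{sec:equations} and~\ref{sec:slopes} encode Diophantine equations in this family and prove Theorem~\ref{th:undecidable}.
The last two sections contain the examples.

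\section{Tilings and patterns}
\label{sec:tilings}

Fix vectors $v_1,\ldots,v_n$ of $\R^d$ in general position, $n>d$.
Let $\pi:\R^n\to\R^d$ map the standard basis vector $e_i$ onto $v_i$.
A {\em tiling} is a face-to-face tiling of $\R^d$ by translates of the parallelotopes spanned by $d$ of the $v_i$'s.
We identify it with its {\em lift}, a union of unit $d$-faces of $\Z^n$ that $\pi$ maps homeomorphically onto $\R^d$.
It is {\em planar} with slope $F$ if it lies in a {\em tube} $\gamma+F+[0,1]^n$, where the {\em offset} $\gamma\in\R^n$ is arbitrary.

The slope $E$ is fixed.
As usual, the $v_i$'s are chosen so that the nonzero Grassmann coordinates of $E$ have the signs of the corresponding minors of $\pi$.
In particular, $\pi$ is invertible on $E$.
The letter $K$ denotes positive constants, which may change from line to line but never depend on the slope or tiling compared with $E$.

Let $\cS$ be the set of slopes whose Grassmann coordinates have the same signs as those of $E$, zero being counted as a sign.
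A {\em circuit} of $E$ is a unit vector $c\in E^\perp$ with minimal support.
There are finitely many circuits, and their entries are proportional, up to sign, to Grassmann coordinates.
Hence the circuits of $F\in\cS$ are vectors $c^F$ with the same signs as the circuits $c$ of $E$, and $c^F$ is a Lipschitz function of $F$ near $E$.

An offset $\gamma$ is {\em regular} for $F\in\cS$ if $\langle c^F,\gamma-z\rangle\neq0$ for every circuit $c$ and every $z\in\Z^n$.
Almost every offset is regular.
The unit $d$-faces in the tube then form a tiling $\cT(F,\gamma)$, whose vertices are all the integer points of the tube \cite{DB81,GR86,ODK88}.
These are the canonical projection tilings of slope $F$.

The {\em $r$-pattern} of a tiling centered at $p\in\R^d$ consists of the tiles whose projection meets the closed ball $B(p,r)$.
It is {\em legal} if it is contained in some $\cT(E,\gamma)$, and a tiling is {\em $r$-legal} if all its $r$-patterns are legal.
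There are finitely many $r$-patterns up to translation.
Thus $E$ is characterized by patterns among a class of tilings exactly when, for some $r$, every $r$-legal tiling of this class is planar with slope $E$.

The next two lemmas show that patterns and signs of circuits carry the same information.
Let $1_c\in\{0,1\}^n$ mark the positive entries of $c$.

\begin{lemma}\label{lem:window}
Let $F\in\cS$.
A point $z$ lies in $\gamma+F+[0,1]^n$ if and only if $\langle c^F,\gamma-z+1_c\rangle\geq0$ for every circuit $c$.
\end{lemma}

\begin{proof}
The set $F+[0,1]^n$ is defined by the inequalities $\langle y,\cdot\rangle\leq\sum_i\max(y_i,0)$, $y\in F^\perp$.
Both sides are linear in $y$ on the intersection of $F^\perp$ with a closed orthant, and such a cone is generated by circuits.
\end{proof}

\begin{lemma}\label{lem:witness}
For any $\rho$ there is $r$ with the following property.
Assume that the $r$-pattern of $\cT(E,\gamma)$ centered at $\pi\gamma$ lies in $\delta+F+[0,1]^n$, with $F\in\cS$.
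If $z\in\Z^n$, $|z-\gamma|\leq\rho$ and $\langle c,\gamma-z\rangle>0$, then $\langle c^F,\delta-z\rangle\geq0$.
\end{lemma}

\begin{proof}
By minimality, $E$ projects on the coordinates in the support of $c$ onto the hyperplane orthogonal to $c$.
There is thus $x\in\gamma+E$ with $|x-\gamma|\leq K\rho$ and $x_i-z_i=\langle c,\gamma-z\rangle c_i$ on this support.
Rounding up the entries of $x$ yields a vertex $y$ of $\cT(E,\gamma)$, which belongs to the pattern if $r$ is large.
One has $y_i\geq z_i+1$ if $c_i>0$ and $y_i\leq z_i$ if $c_i<0$.
Take $x'\in\delta+F$ such that $y\in x'+[0,1]^n$.
Then $c^F_i(x'_i-z_i)\geq0$ for every $i$, and we sum over $i$.
\end{proof}

\begin{lemma}\label{lem:close}
For $r$ large, the slope $F$ of any $r$-legal planar tiling is in $\cS$ and satisfies $\dist(F,E)\leq K/r$.
\end{lemma}

\begin{proof}
Let $x\in E$ with $|\pi x|\leq r$.
The points of the tiling above $\pi x$ and $0$ differ by a vector at bounded distance both from $x$ and from $F$.
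This gives the estimate, so that the nonzero Grassmann coordinates of $E$ keep their signs in $F$.

Assume that the Grassmann coordinate of $E$ with index set $I$ is zero.
Then $I$ contains the support of a circuit $c$.
Along $c$, a face spanned by $(e_i)_{i\in I}$ is as wide as the tube, so that it occurs in no $\cT(E,\gamma)$.
Our tiling has thus no such face, and its projection on $\R^I$ has measure zero.
If the same coordinate of $F$ were nonzero, this projection would be, as a map on $\R^d$, a bounded continuous perturbation of a linear isomorphism.
It would then be onto, by Brouwer's theorem.
\end{proof}

\section{Coincidences and their width}
\label{sec:coincidences}

\begin{definition}
A {\em type} is a tuple $\kappa=(c_0,\ldots,c_k)$ of circuits, any $k$ of which are independent, which satisfy a relation $\sum\lambda_jc_j=0$ with $\lambda_0=1$ and all $\lambda_j>0$.
A {\em coincidence} of type $\kappa$ is a tuple $\bz=(z_0,\ldots,z_k)$ of points of $\Z^n$ such that the hyperplanes $z_j+c_j^\perp$ have a common point, that is, $\sum\lambda_j\langle c_j,z_j\rangle=0$.
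\end{definition}

For $k=n-d$ this is the notion of \cite{BF15a,BF20}, with faces replaced by the hyperplanes they span.
We shall also need the smaller values of $k$.
There are finitely many types.
The coincidences of a given type form a finitely generated group, of which we fix a basis.

Fix a type, and let $F\in\cS$ be close to $E$.
Let $L^F$ be the span of $c_1^F,\ldots,c_k^F$.
There are unique numbers $\lambda^F_j$, with $\lambda_0^F=1$, such that $\nu^F:=\sum\lambda_j^Fc_j^F$ is orthogonal to $L^F$.
They are close to the $\lambda_j$'s.
For any tuple $\bz$ we set
$$
\ell_j^F(x)=\langle c_j^F,x-z_j\rangle,\qquad b^F(\bz)=\sum_j\lambda_j^F\langle c_j^F,z_j\rangle,
$$
so that
\begin{equation}\label{eq:sum}
\sum_j\lambda_j^F\ell_j^F(x)=\langle\nu^F,x\rangle-b^F(\bz).
\end{equation}
The {\em region} $\mathcal{R}^F(\bz)$ is the set where all the $\ell_j^F$'s are positive.
The region of a coincidence is empty for $F=E$.

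\begin{definition}\label{def:width}
The {\em break} of the type $\kappa$ is $\beta_\kappa(F)=|\nu^F|+\max|b^F(\bz)|$, where $\bz$ ranges over the basis of coincidences.
Its {\em width} $\wdt_\kappa(F)$ is zero if $\beta_\kappa(F)=0$, and otherwise
$$
\wdt_\kappa(F)=\inf\big\{\,|m|\,\beta_\kappa(F)+\dist(m,L^F)\ :\ m\in F^\perp\cap\Z^n,\ m\neq0\,\big\}.
$$
We set $\wdt(F)=\max_\kappa\wdt_\kappa(F)$ on a small neighborhood of $E$ in $\cS$, and $\wdt(F)=\infty$ elsewhere.
\end{definition}

One has $\beta_\kappa(F)\leq K\dist(F,E)$.
The breaks vanish exactly when the affine functions $\ell_j^F$ of every coincidence remain linearly dependent, which is a system of polynomial equations on $F$.
We say that $E$ is {\em characterized by coincidences} if it is an isolated solution of this system.

The simplest types are the pairs $(c,-c)$.
Their coincidences are the pairs of points which differ by an integer vector orthogonal to $c$.
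Such vectors are the {\em subperiods} of \cite{BF15b}, which go back to \cite{Lev88}.
We say that $F$ {\em has the subperiods of $E$} if none of these types is broken.

\begin{proposition}\label{prop:subperiod}
If $F$ does not have the subperiods of $E$, then $\wdt(F)\geq1$.
\end{proposition}

\begin{proof}
Let $\kappa=(c,-c)$ be broken, and let $m\in F^\perp\cap\Z^n$ be nonzero with $\dist(m,\R c^F)<1$.
Then $m$ vanishes outside the support of $c$, so that $m=\pm|m|c^F$ by minimality.
Hence $|m|\beta_\kappa(F)$ is a positive integer.
\end{proof}

\section{From patterns to coincidences}
\label{sec:p2c}

We first show that thin regions are avoided by a random offset.
This gives the ``only if'' part of Theorem~\ref{th:width}.

\begin{proposition}\label{prop:p2c}
For any $r$ there is $\varepsilon>0$ such that, if $\dist(F,E)<\varepsilon$ and $\wdt(F)<\varepsilon$, then some tiling $\cT(F,\delta)$ is $r$-legal.
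\end{proposition}

\begin{proof}
In this proof the constants may depend on $r$.
Assume that $\cT(F,\delta)$ has an illegal $r$-pattern, and translate one of its vertices to the origin.
We get a pattern of $\cT(F,x)$ for some $x\in(\delta+F+\Z^n)\cap[-1,0]^n$.
By Lemma~\ref{lem:window}, its presence is determined by the signs of $\langle c^F,x-z\rangle$, for $z$ in a finite set which depends only on $r$.

Consider the pairs $(c,z)$ for which this sign is positive.
The corresponding inequalities $\langle c,\gamma-z\rangle>0$ have no common solution $\gamma$, for they would have a regular one and the pattern would be legal.
By Motzkin's transposition theorem, there are nonnegative weights on these pairs, not all zero, such that $\sum\lambda c=0$ and $\sum\lambda\langle c,z\rangle\geq0$.
We can take them on an extreme ray of the cone $\{\lambda\geq0,\ \sum\lambda c=0\}$.
This yields a type $\kappa$ and a tuple $\bz$, from a finite list, with $b^E(\bz)\geq0$ and $x\in\mathcal{R}^F(\bz)$.

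If $b^E(\bz)>0$, then the right-hand side of \eqref{eq:sum} is negative for $\varepsilon$ small, which is absurd.
Hence $\bz$ is a coincidence, and \eqref{eq:sum} gives
$$
0<\ell_j^F\leq K\beta_\kappa(F)\quad\textrm{on}\quad\mathcal{R}^F(\bz)\cap[-1,0]^n .
$$
In particular $\beta_\kappa(F)\neq0$.
Choose $m$, depending only on $\kappa$ and $F$, which witnesses $\wdt_\kappa(F)<\varepsilon$.
Write $m=\sum_{j\geq1}\mu_jc_j^F+m'$, with $|\mu_j|\leq K|m|$ and $|m'|=\dist(m,L^F)$.
We see that $\langle m,\cdot\rangle$ maps $\mathcal{R}^F(\bz)\cap[-1,0]^n$ into an interval of length $K\varepsilon$.
Since $m$ is an integer vector orthogonal to $F$, this interval contains $\langle m,\delta\rangle$ modulo $1$.

For $\delta$ uniform in $[0,1]^n$, this event has probability at most $K\varepsilon$.
The list of pairs $(\kappa,\bz)$ is finite, so that some regular $\delta$ avoids all these events when $\varepsilon$ is small.
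\end{proof}

\section{From coincidences to patterns}
\label{sec:c2p}

For the converse we use that a multiple of a coincidence is a coincidence, with a dilated region.
We also need Khinchin's flatness theorem (see \cite{KL88}): there is $f_n$ such that, for any bounded open convex subset of $\R^n$ without integer point, some nonzero $m\in\Z^n$ makes $\langle m,\cdot\rangle$ vary by at most $f_n$ on this set.

\begin{lemma}\label{lem:avoid}
Let $\bz$ be a coincidence and $\rho>0$.
If $r$ is large and $\delta+F+[0,1]^n$ contains an $r$-legal tiling, then $\delta+F+\Z^n$ does not meet $\mathcal{R}^F(\bz)\cap B(0,\rho)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:close}, $F$ is in $\cS$ and close to $E$.
Let $x$ be in the intersection, and translate the tiling into $x+F+[0,1]^n$.
Its $r$-pattern centered at $\pi x$ is that of some $\cT(E,\gamma)$, with $\pi\gamma=\pi x$.
Both tubes contain the point of the tiling above $\pi x$, hence $|\gamma-x|\leq K$.
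Since $\mathcal{R}^E(\bz)$ is empty, $\langle c_j,\gamma-z_j\rangle<0$ for some $j$.
Lemma~\ref{lem:witness}, applied to $-c_j$, gives $\ell_j^F(x)\leq0$, a contradiction.
\end{proof}

With Lemma~\ref{lem:close}, the following proposition completes the proof of Theorem~\ref{th:width}.

\begin{proposition}
For any $\varepsilon>0$ there is $r$ such that the slope $F$ of any $r$-legal planar tiling satisfies $\wdt(F)\leq\varepsilon$.
\end{proposition}

\begin{proof}
Let $\kappa$ be a type with $\beta:=\beta_\kappa(F)>0$; we can assume $\beta\leq1$.
Choose a coincidence $\bz$, equal up to sign to an element of the basis, such that $\beta=|\nu^F|-b^F(\bz)$.
Let $x_0\in L^F$ be the common zero of $\ell^F_1,\ldots,\ell^F_k$.
Let $y_0=\nu^F/|\nu^F|$, or $y_0=0$ if $\nu^F=0$.
Consider the open convex set $D$ of the points $x_0+p+y$ with
$$
p\in L^F,\quad\langle c_j^F,p\rangle>0\ \ (j\geq1),\quad\sum_{j\geq1}\lambda_j^F\langle c_j^F,p\rangle<\frac\beta2,
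\qquad y\perp L^F,\quad|y-y_0|<\frac12 .
$$
The right-hand side of \eqref{eq:sum} is at least $\beta/2$ on $D$, so that $D\subset\mathcal{R}^F(\bz)\cap B(0,K)$.
The simplex described by $p$ contains a ball of $L^F$ of radius $\beta/K$.
Hence any form $\langle m,\cdot\rangle$ varies on $D$ by at least $(|m|\beta+\dist(m,L^F))/K$.

Fix an integer $N$.
One has $ND\subset\mathcal{R}^F(N\bz)\cap B(0,KN)$.
By Lemma~\ref{lem:avoid}, for $r$ large in terms of $N$, the set $ND-\delta+F$ has no integer point, where $\delta$ is the offset of the tiling.
Apply the flatness theorem to $ND-\delta+(F\cap B(0,t))$ and let $t\to\infty$.
The vectors $m$ so obtained are bounded because $D$ is open.
One of them occurs for arbitrarily large $t$, and is thus orthogonal to $F$.
It shows that $\wdt_\kappa(F)\leq Kf_n/N$, with $K$ independent of $N$.
\end{proof}

\section{Codimension two}
\label{sec:codim2}

From now on, $E$ is nondegenerate and $d=n-2$.
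Thus $E=\ker\phi$, where $\phi:\R^n\to\R^2$ has pairwise non-collinear columns.
We see circuits as linear forms, on $\R^n$ or on $\R^2$, and no longer normalize them.
They are $\pm c_1,\ldots,\pm c_n$, where $c_i$ vanishes on the $i$-th column.
Let $U_i=\Z^n\cap\ker c_i$; this group contains $e_i$.

The types are pairs or triples, and $L^F=F^\perp$ for a triple.
Let $\beta(F)$ be the largest break of a triple.
Let $H(F)\leq\infty$ be the smallest norm of a nonzero integer vector orthogonal to $F$.
With the convention $\infty\cdot0=0$, Theorem~\ref{th:width} and Proposition~\ref{prop:subperiod} give:

\begin{proposition}\label{prop:codim2}
The slope $E$ is characterized by patterns among planar tilings if and only if $\liminf H(F)\beta(F)>0$, where $F\neq E$ tends to $E$ among the slopes which have the subperiods of $E$.
\end{proposition}

We now introduce slopes for which these quantities are easy to compute.
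Let $W$ and $T$ be finite-dimensional $\Q$-subspaces of $\R$ which contain $1$, with $\dim W\geq2$.
Let $TW$ be the span of their products.

\begin{definition}
The slope $E$ is {\em built on} $(W,T)$ if the columns of $\phi$ form a $\Q$-basis of $W\times TW$ of the form
$$
(u_1,t_1u_1),\ \ldots,\ (u_{n-1},t_{n-1}u_{n-1}),\ (0,v),
$$
where $t_1<\cdots<t_{n-1}$ are elements of $T$ whose differences span $T$.
\end{definition}

Such a slope is generic and has no rational direction, since $\phi$ maps $\Z^n$ injectively onto a dense subgroup of $\R^2$.
We identify $\Q^n$ with $W\times TW$ through $\phi$.
Then $c_i(u,v)=v-t_iu$ for $i<n$, and $c_n(u,v)=u$.

A {\em deformation} is a $\Q$-linear map $g:TW\to\R$ such that $g(1)=1$ and $g(tu)=g(t)g(u)$ for $t\in T$ and $u\in W$.
Applying $g$ to the entries of $\phi$ defines a slope $E_g$.
Let $q(g)$ be the least common denominator of the values of $g$ on a fixed basis of $W$ containing $1$, with $q(g)=\infty$ if one of them is irrational.
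For $i<j<k<n$, set $\tau=t_j-t_i$ and $\tau'=t_k-t_j$, and fix a $\Q$-basis of the solutions of
\begin{equation}\label{eq:coinc}
\tau'b+\tau b'=0,\qquad b,b'\in TW .
\end{equation}
Let $\beta(g)$ be the maximum of $|g(\tau')g(b)+g(\tau)g(b')|$ over all these bases.
An invertible rational change of $(\tau,\tau')$ modifies the contribution of a triple by a bounded factor only.

\begin{proposition}\label{prop:built}
Let $E$ be built on $(W,T)$.
The slopes near $E$ which have its subperiods are the $E_g$, for $g$ near the identity.
Up to bounded factors, $H(E_g)=q(g)$ and $\beta(E_g)=\beta(g)$.
Hence $E$ is characterized by patterns among planar tilings if and only if
\begin{equation}\label{eq:criterion}
\liminf_{g\to\id,\ g\neq\id}q(g)\beta(g)>0 .
\end{equation}
\end{proposition}

\begin{proof}
A slope near $E$ is the kernel of a unique $\phi'$ near $\phi$ which fixes $(1,0)$ and $(0,1)$.
It has the subperiods of $E$ if and only if $\phi'$ maps each $U_i$ into a line.
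For $i=n$, this means that $\phi'(u,v)=(f(u),g(v)+h(u))$, with $f(1)=g(1)=1$ and $h(1)=0$.
For $i<n$, it then means that $g(t_iu)+h(u)=g(t_i)f(u)$ on $W$.
Taking differences, $g(tu)=g(t)f(u)$ for every $t\in T$.
Hence $f=g$ on $W$ and $h=0$.
The converse is clear.

An integer vector orthogonal to $E_g$ is a form $\lambda g(u)+\mu g(v)$ with integer values on $\Z^n$, and its norm is comparable with $|\lambda|+|\mu|$.
For a fixed integer $K_0$, both $K_0\lambda$ and $K_0\mu$ must be multiples of $q(g)$ (zero if $q(g)=\infty$), and $(\lambda,\mu)=(K_0q(g),0)$ is suitable.
This gives $H(E_g)$.

A coincidence for the indices $i,j,n$ reads $c_i(z_i)=c_j(z_j)+(t_j-t_i)c_n(z_n)$, and every deformation preserves it.
For $i<j<k<n$, the relation between circuits is
\begin{equation}\label{eq:circuits}
\tau'c_i+\tau c_k=(\tau+\tau')c_j .
\end{equation}
A coincidence thus reads \eqref{eq:coinc}, with $b=c_i(z_i)-c_j(z_j)$ and $b'=c_k(z_k)-c_j(z_j)$, and every solution of \eqref{eq:coinc} has a multiple of this form.
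The circuits of $E_g$ are given on $\Q^n$ by the $g\circ c_i$, whence $\beta(E_g)$.
\end{proof}

\section{Enforcing planarity}
\label{sec:planarity}

Let $E$ be built on $(W,T)$.
We show that \eqref{eq:criterion} is also the criterion for strong local rules, under two conditions:
\begin{itemize}
\item[(P1)] any $n-1$ of the groups $U_i$ generate $\Z^n$;
\item[(P2)] if a $\Q$-linear map $\chi:T\to\R$ makes $\sum\chi(t)u$ rational for every finite relation $\sum tu=0$ with $t\in T$ and $u\in W$, then $\chi(t)=\chi(1)t$ on $T$.
\end{itemize}
The first lemma tells on which side of a legal tiling each integer point lies, for each circuit.
This point of view is in the spirit of \cite{Lev88,Kat88,Kat95}.
In this section, the constants $K$ do not depend on $R$ or $r$.

\begin{lemma}\label{lem:signs}
For any $R\geq1$ there is $r$ such that every $r$-legal tiling $\cT$ admits maps $s_1,\ldots,s_n:\Z^n\to\{\pm1\}$ with the following property.
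For each $z\in\Z^n$ there is $\gamma_z\in\R^n$ such that
$$
s_i(z+y)=\sgn c_i(z+y-\gamma_z)\qquad\textrm{for all $i$ and all $y\in\Z^n$ with $|y|\leq R$},
$$
and such that $z\in\gamma_z+E+[0,1]^n$ if $z$ is a vertex of $\cT$.
\end{lemma}

\begin{proof}
For $x\in\Z^n$, choose a regular $\sigma(x)$ with $\pi\sigma(x)=\pi x$ such that $\cT$ and $\cT(E,\sigma(x))$ have the same $r$-pattern centered at $\pi x$.
Set $D(x)=\phi(x-\sigma(x))$, so that $|x-\sigma(x)|\leq K|D(x)|$.
Given $\rho$ and $\varepsilon$, the following holds for $r$ large:
\begin{itemize}
\item[(a)] if $\sigma(x)$ and $\sigma(x')$ are within distance $\rho$ of $z\in\Z^n$, then $c_i(z-\sigma(x))$ and $c_i(z-\sigma(x'))$ have the same sign;
\item[(b)] $|\phi(\sigma(x)-\sigma(x'))|\leq\varepsilon|x-x'|$ for all $x$ and $x'$.
\end{itemize}
Indeed, (a) follows from Lemma~\ref{lem:witness}.
For (b) it suffices to consider neighbors $x$ and $x'$.
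Both tubes then contain the point of $\cT$ above $\pi x$, so that $|\sigma(x)-\sigma(x')|\leq K$.
By (a), no value of $c_i$ at an integer point of a large ball around $\sigma(x)$ lies between $c_i(\sigma(x))$ and $c_i(\sigma(x'))$.
Since $c_i(\Z^n)$ is dense, these two numbers are as close as we wish, uniformly in $x$.

Let $c_i^*$ be a linear form on $\R^2$ equal to $1$ on $\phi(e_i)$.
By (b), $c_i^*D$ increases by almost $1$ at each step $e_i$.
There is thus $z^i\in z+\Z e_i$ with $|c_i^*D(z^i)|\leq1$, and $|z^i-z|\leq K(1+|D(z)|)$.
We define $s_i(z)=\sgn c_i(z-\sigma(z^i))$.
For $|y|\leq R$ one has $|(z+y)^i-z^i|\leq KR$, and we claim that
$$
s_i(z+y)=\sgn c_i(z+y-\sigma(z^i)).
$$
If $|c_i(z+y-\sigma(z^i))|>1$, this follows from (b).
Otherwise $|D|\leq KR$ at $z^i$ and at $(z+y)^i$, and we apply (a) at the latter point.

It remains to replace the $n$ offsets $\sigma(z^i)$ by a single one.
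Fix $R'$ large with respect to $R$, and then $\rho$ large and $\varepsilon$ small.
If $|D(z)|\leq R'$, which includes the vertices of $\cT$, then $\gamma_z=\sigma(z)$ is suitable by (a).
Otherwise, by (b), all the vectors $\phi(z+y-\sigma(z^i))$ are within distance $KR+K\varepsilon|D(z)|$ of $D(z)$, and this is a small fraction of $|D(z)|$.
The $c_j$'s being pairwise independent, $|c_jD(z)|\geq|D(z)|/K$ for every index $j$ but at most one, say $i$.
Then $\gamma_z=\sigma(z^i)$ is suitable.
\end{proof}

Choose a subgroup $M$ of $W$, generated by a basis, such that $(u,t_iu)\in\Z^n$ for all $u\in M$ and $i<n$.
These vectors generate a subgroup $\Gamma$ of finite index in $\Z^n$.
With $\tau_j=t_j-t_1$ and $M'=\sum_{j=2}^{n-1}\tau_jM$, one has, for each $i<n$,
$$
\Gamma=\{(u,t_iu+w)\ :\ u\in M,\ w\in M'\}.
$$
For $R$ large, each $s_i$ is invariant under generators of $U_i$, hence under $U_i$.
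It is constant on no coset of $\Gamma$, as one sees near a vertex of $\cT$.

Fix a coset $z_0+\Gamma$.
There are thus nonempty proper subsets $S_i\subset M'$ and $A\subset M$ such that, for $z\in\Gamma$ and $i<n$,
$$
s_i(z_0+z)=1\iff c_i(z)\in S_i,\qquad s_n(z_0+z)=1\iff c_n(z)\in A .
$$
Since $c_1=c_j+\tau_jc_n$, the sign $s_1$ agrees with $s_j$ and $s_n$ wherever these two agree.
This reads
\begin{equation}\label{eq:sandwich}
S_j+\tau_ju\ \subset\ S_1\ \subset\ S_j+\tau_ju'\qquad\textrm{for $u\in A$ and $u'\in M\setminus A$.}
\end{equation}

\begin{lemma}\label{lem:deformation}
For $R$ large, there are a deformation $g$, as close to the identity as we wish, and $a\in\R$, such that $g\geq a$ on $A$ and $g\leq a$ on $M\setminus A$.
Moreover, $S_1+w\subset S_1$ for every $w\in M'$ with $g(w)$ large enough, and for every positive $w\in M'$ if $g=\id$.
\end{lemma}

\begin{proof}
Consider the monoid $\mathcal{N}=\{w\in M':S_1+w\subset S_1\}$.
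By Lemma~\ref{lem:signs}, it contains any given positive element of $M'$ once $R$ is large; in particular it generates $M'$.
If its convex hull were the whole space $M'\otimes\R$, it would be a group, and $S_1$ would be empty or equal to $M'$.
There is thus a nonzero $\Q$-linear map $g:TW\to\R$ which is nonnegative on $\mathcal{N}$.
As $R\to\infty$, any limit of such maps of norm one is nonnegative on all the positive elements of $M'$, hence is a positive multiple of the identity.
We can thus assume that $g(1)=1$ and that $g$ is close to $\id$.

By \eqref{eq:sandwich}, $\mathcal{N}$ contains $\tau_j(u-u')$ for $u\in A$ and $u'\in M\setminus A$.
Each of the nonzero forms $u\mapsto g(\tau_ju)$, $j\geq2$, therefore weakly separates $A$ from $M\setminus A$.
Two such forms are proportional, for otherwise some $u$ would make one very positive and the other very negative.
Since the $\tau_j$'s span $T$, we get $g(tu)=g(t)f(u)$ for some form $f$, and $t=1$ gives $f=g$.
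Thus $g$ is a deformation and $a$ exists.

If $u\in M$ and $g(u)>0$, then the progression $\Z u$ passes from $M\setminus A$ to $A$.
Hence $\mathcal{N}$ contains every sum $\sum\tau_ju_j$ with all $g(u_j)>0$.
Let
$$
\Lambda=\Big\{(u_j)\in M^{n-2}:\sum\tau_ju_j=0\Big\},\qquad
\Pi_g=\Big\{(x_j)\in\R^{n-2}:\sum g(\tau_j)x_j=0\Big\}.
$$
We claim that $\Lambda$ is dense in $\Pi_{\id}$.
By Kronecker's theorem, it suffices to show that a form $\sum\chi_jx_j$ with integer values on $\Lambda$ vanishes on $\Pi_{\id}$.
An integer relation $\sum n_j\tau_j=0$ gives $(\sum n_j\chi_j)M\subset\Z$, whence $\sum n_j\chi_j=0$ because $M$ is dense.
Thus $\chi_j=\chi(\tau_j)$ for a $\Q$-linear map $\chi$, and (P2) proves the claim.

It follows that $g(\Lambda)$ spans $\Pi_g$ for $g$ near $\id$, so that every point of $\Pi_g$ is at bounded distance from $g(\Lambda)$.
Any $w\in M'$ can thus be written $\sum\tau_ju_j$ with all the $g(u_j)$'s at bounded distance from $g(w)/\sum g(\tau_j)$.
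If $g=\id$, this distance can be made arbitrarily small.
This proves the last assertion.
\end{proof}

The next lemma tests the coincidences at an extremal point.

\begin{lemma}\label{lem:maximum}
For $R$ large, $q(g)\beta(g)$ is as small as we wish.
\end{lemma}

\begin{proof}
Take any $\eta>K/q(g)$, with $K$ such that $g(M)$ meets every open interval of length $\eta$.
The numbers $\alpha_j=\sup g(M'\setminus S_j)$ are finite, by Lemma~\ref{lem:deformation} and \eqref{eq:sandwich}.
Using \eqref{eq:sandwich} with $g(u)$ and $g(u')$ within $\eta$ of $a$, we get
\begin{equation}\label{eq:alpha}
|\alpha_j+g(\tau_j)a-\alpha_1|\leq K\eta .
\end{equation}
Let $i<j<k<n$ and let $(b,b')$ be in the basis of solutions of \eqref{eq:coinc}.
After a fixed rescaling and a change of sign, we can assume that $b,b'\in M'$ and that $\Delta:=g(\tau')g(b)+g(\tau)g(b')\geq0$.
Fix an integer $N$, and choose $w\in M'\setminus S_j$ with $g(w)>\alpha_j-\eta$.
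For $u\in M$, set
$$
w_i=w+Nb+\tau u,\qquad w_k=w+Nb'-\tau'u .
$$
With $z=(u,t_ju+w)$, one has $w=c_j(z)$, $w_i=c_i(z+(0,Nb))$ and $w_k=c_k(z+(0,Nb'))$.
If $R\geq KN$, the three corresponding signs are given by the single offset $\gamma_{z_0+z}$.
By \eqref{eq:coinc} and \eqref{eq:circuits}, we thus cannot have both $w_i\in S_i$ and $w_k\in S_k$.
On the other hand, \eqref{eq:alpha} gives
\begin{align*}
g(w_i)-\alpha_i&\geq Ng(b)+g(\tau)(g(u)-a)-K\eta,\\
g(w_k)-\alpha_k&\geq Ng(b')-g(\tau')(g(u)-a)-K\eta .
\end{align*}
Both right-hand sides are positive when $g(u)$ lies in an open interval of length at least $N\Delta/(g(\tau)g(\tau'))-K\eta$.
This interval must avoid $g(M)$, so that $N\Delta\leq K\eta$.
Hence $q(g)\beta(g)\leq K/N$.
\end{proof}

\begin{proposition}\label{prop:strong}
A slope built on $(W,T)$ which satisfies (P1) and (P2) has strong local rules if and only if \eqref{eq:criterion} holds.
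\end{proposition}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:built}.
Assume that it holds.
For $R$ large, Lemmas~\ref{lem:deformation} and~\ref{lem:maximum} force $g=\id$ on every coset of $\Gamma$.
Then $A$ and $S_1$ are the traces of half-lines with endpoints $a$ and $\alpha_1$, and by \eqref{eq:sandwich} so is $S_j$, with endpoint $\alpha_1-\tau_ja$.
These endpoints are the values of the circuits at the point $(a,\alpha_1+t_1a)$.
There is thus a map $p:\Z^n/\Gamma\to\R^2$ such that
$$
s_i(z)\,c_i(\phi(z)-p(z))\geq0\qquad\textrm{for all $i$ and all $z\in\Z^n$.}
$$
The number $c_i(p(z))$ is the value of $c_i$ at which $s_i$ changes sign on $z+\Gamma$.
It is therefore invariant under $U_i$.

Consider a nonzero Fourier coefficient of $p$ on the finite group $\Z^n/\Gamma$.
At most one $c_i$ vanishes on it, so that its character is trivial on $n-1$ of the groups $U_i$.
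By (P1) this character is trivial.
Hence $p$ is constant, say $p=\phi(\gamma)$.
A vertex $z$ of $\cT$ satisfies the inequalities of Lemma~\ref{lem:window} for the offset $\gamma_z$.
These are recorded by the signs $s_i(z-1_c)$, so that they also hold for $\gamma$.
Thus $\cT$ lies in $\gamma+E+[0,1]^n$.
\end{proof}

\section{From equations to approximations}
\label{sec:equations}

We now reduce Hilbert's tenth problem to a question of the form \eqref{eq:criterion}.
We only rely on its undecidability over $\Z$ \cite{Mat93}, not on the result over $\Q$ recently announced in \cite{OAI26}.
The first lemma uses heights on an elliptic curve to multiply integers, an idea taken from Garcia-Fritz, Pasten and Vidaux \cite{GPV23}.

\begin{lemma}\label{lem:gap}
From a Diophantine equation one can compute $P\in\Z[X_1,\ldots,X_p]$ with the following properties.
If the equation is solvable, then $P$ has integer zeros with $X_1>0$ arbitrarily large.
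Otherwise, $|X_1|$ is bounded on the rational zeros of $P$ which have a common denominator at most $X_1^2$.
\end{lemma}

\begin{proof}
Write the equation as a system of relations $k_i+k_j=k_l$, $k_ik_j=k_l$ and $k_i=\textrm{constant}$, including $k_1=1$.
We build a system of polynomial equations and inequalities in $\lambda=X_1\geq2$ and other unknowns.
Sums of four squares then turn inequalities into equations, and a sum of squares gives $P$.

The rational points of the elliptic curve $y^2=x^3+2$ are the multiples of the point $G=(-1,1)$, which has infinite order (see \cite{GPV23}).
By the theory of the canonical height \cite[VIII.9]{Sil09}, there is $h>0$ such that primitive integer projective coordinates $Z$ of $kG$ satisfy $\log|Z|^2=hk^2+O(1)$.
We represent each integer unknown $k$ by unknowns $Z,Z'\in\Q^3$, with $Z$ on the projective curve and $\langle Z,Z'\rangle=1$.
Sums and constants are then expressed by polynomial equations.
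Set $N(k)=|Z|^2$.
If $Z$ and $Z'$ have a common denominator at most $\lambda^2$, then $Z$ is a primitive vector multiplied by a factor between $\lambda^{-2}$ and $\lambda^2$, so that
\begin{equation}\label{eq:height}
|\log N(k)-hk^2|\leq4\log\lambda+O(1).
\end{equation}
Adding unknowns for the sums, write $kk'\preceq ll'$ for the inequality
$$
N(k+k')N(l)N(l')\leq\lambda\,N(l+l')N(k)N(k'),
$$
and $\simeq$ for $\preceq$ in both directions.
With new integer unknowns $b,b',e,a_i$, we impose
$$
N(b)\geq\lambda^{31},\quad k_ik_i\preceq bb,\quad bb\preceq b'k_1,\quad b'b'\preceq ek_1,\quad a_ik_1\simeq ek_i,
$$
and we replace each relation $k_ik_j=k_l$ by $a_ik_j\simeq ek_l$.

Given a solution of the equation and any large integer $\lambda$, we get an integer solution of this system by taking $b$ large, $b'=b^2$, $e=b^4$, $a_i=ek_i$ and primitive coordinates.

Conversely, consider a rational solution with $\lambda$ large and denominator at most $\lambda^2$.
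By \eqref{eq:height}, $hb^2\geq26\log\lambda$, and $kk'\preceq ll'$ implies $2h(kk'-ll')\leq26\log\lambda$, hence $kk'\leq ll'+b^2/2$.
Thus $|k_i|\leq2|b|$, $b'\geq b^2/2$ and $e\geq b^4/4-b^2/2$.
For each product relation we get $e|k_ik_j-k_l|\leq(|k_j|+1)b^2/2$.
Since $|b|$ is large, $k_ik_j=k_l$, and the equation is solvable.
\end{proof}

The second lemma moves these zeros next to an algebraic point.
Let $q(x)$ denote the least common denominator of a rational point $x$.

\begin{lemma}\label{lem:local}
From a Diophantine equation one can compute an algebraic point $\theta\in\R^N$, $N\geq2$, and rational polynomials $P_1,\ldots,P_J$ vanishing at $\theta$, such that:
\begin{itemize}
\item $1,\theta_1,\ldots,\theta_N$ are linearly independent over $\Q$;
\item $\theta$ is an isolated common zero of $P_2,\ldots,P_J$;
\item the equation is solvable if and only if there is a sequence of rational points $x\to\theta$ with $P_1(x)=0$ and $q(x)P_j(x)\to0$ for $j\geq2$.
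\end{itemize}
\end{lemma}

\begin{proof}
Take variables $x_1,x_2$ and $a_j,b_j,c_j$ for $0\leq j\leq p+1$.
Set $u=x_1^2-2$ and $Y_j=a_j-x_1b_j-x_2c_j$.
At the point $\theta$, let $x_1=\sqrt2$, let $x_2$, the $b_j$'s and the $c_j$'s be square roots of distinct odd primes, and let $a_j$ be given by $Y_j=0$.
The linear independence is clear.
With $\widetilde P$ the homogenization of $P$, set
$$
P_1=\widetilde P(Y_0,\ldots,Y_p)^2+(Y_0-u^2)^2+(Y_1Y_{p+1}-uY_0)^2,\qquad P_2=Y_{p+1}.
$$
The other $P_j$'s are the cubes of the minimal polynomials of the coordinates of $\theta$, each in its own variable.

Consider a sequence as in the statement and write $q=q(x)$.
The $q^2Y_j$'s are integers, and $D=q^2Y_0=(qu)^2$ is nonzero because $x_1$ is rational.
The numbers $X_j=Y_j/Y_0$ form a zero of $P$ with denominator $D$, and $D=X_1^2(qY_{p+1})^2=o(X_1^2)$.
Hence $|X_1|\to\infty$, and the equation is solvable by Lemma~\ref{lem:gap}.

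Conversely, let $X$ be an integer zero of $P$ with $X_1$ large.
Take a positive solution of the Pell equation $e^2-2s^2=1$ in which $X_1$ divides $s$.
Set $q=s^2$ and $x_1=e/s$, so that $u=1/q$.
Take $x_2=e'/q$ within $1/s$ of its value at $\theta$, with $e'\equiv1\bmod s$.
Let $y_0=1$, $y_j=X_j$ for $1\leq j\leq p$, and $y_{p+1}=q/X_1$.
Writing $(a_j,b_j,c_j)=(a,b,c)/q$, the equation $q^2Y_j=y_j$ reads
$$
s^2a-esb-e'c=y_j .
$$
It is solved by prescribing $c$ modulo $s$, then $b$ modulo $s$, which determines $a$.
We thus get a point $x$ with $q(x)\leq q$, $|x-\theta|\leq K/s$ and $P_1(x)=0$.
Moreover $qP_2(x)=1/X_1$, and $q|P_j(x)|\leq K/s$ for $j\geq3$.
\end{proof}

\section{From approximations to slopes}
\label{sec:slopes}

We look for a slope whose subperiods impose $P_1=0$ and whose coincidences measure $P_2,\ldots,P_J$.
The difficulty is that a slope enforces all its subperiods and coincidences, not only the intended ones.
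The steps of the computation of the $P_j$'s must therefore reveal no other relation satisfied by $\theta$.
We use the matrix products of Ben-Or and Cleve \cite{BC92}, and we hide their intermediate values, much as in \cite{Kil88}, behind twelve new variables called {\em masks}:
$$
s,\ h,\ y,\ o,\ \omega_1,\ \omega_2,\ z_1,\ldots,z_6 .
$$

Let $\se_{ab}$ be the $3\times3$ matrix units.
For distinct $a,b,c$, the commutator of $I+f\se_{ab}$ and $I+f'\se_{bc}$ is $I+ff'\se_{ac}$.
Writing $x_i=(x_i+o)-o$, we can thus compute matrices
$$
I=\sM_{j,0},\ \sM_{j,1},\ \ldots,\ \sM_{j,L}=I+P_j\se_{12}\qquad(1\leq j\leq J),
$$
where each step is a left multiplication by some $I+\ell\se_{ab}$, $a\neq b$, with $\ell$ a rational number, $\pm o$ or $\pm(x_i+o)$.
We insert idle steps ($\ell=0$) so that $L$ does not depend on $j$, the first two steps and the last one are idle, and so is one of any two consecutive steps.

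Let $\rho$ be the column vector $(1,y^2,y^4)$.
We call {\em generators} the following polynomials:
\begin{enumerate}
\item the entries of $s^ih^{2j}\sM_{j,i}\rho$ for $0\leq i\leq L$, and of $s^ih^{2j}\sM_{j,i+1}\rho$ for $0\leq i<L$;
\item $s^Lh$, $s^Lh^2$, and the monomials which divide $h^{2J}y^4$, $z_1z_2z_3$ or $z_4z_5z_6$;
\item the powers $m^i$ of each mask $m$ for $0\leq i\leq k$, where $k$ exceeds by $5$ the largest degree of the previous generators.
\end{enumerate}
Let $\widehat W$ be the space of rational polynomials of degree at most one in $x$ and the masks, and let $\Omega$ be the span of $1,\omega_1,\omega_2$.
Let $\widehat T$ be spanned by the products of the generators with $\Omega$, and set $\widehat V=\widehat T\widehat W$.
The generators form a {\em chain}: they can be ordered, starting with $1$, so that each is a combination of the previous ones with coefficients in $\widehat W$.

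\begin{lemma}\label{lem:hide}
Let $w,w'\in\widehat V$.
If $w$ vanishes identically for $x=\theta$, then it is a multiple of $P_1$.
If $w+s^Lw'$ vanishes identically for $x=\theta$, then it lies in the ideal $(P_1,\ldots,P_J)$.
\end{lemma}

\begin{proof}
Call a polynomial {\em plain} if it has degree at most one in $x$.
A plain polynomial which vanishes for $x=\theta$ is zero.
Consider the coefficient $f$ of $s^ih^{i'}$ in an element of $\widehat V$.
It is plain unless $i'\in\{2j,2j+1\}$ for some $1\leq j\leq J$, which we now assume.
The only matrices which contribute to $f$ are then $\sM_{j,i-1}$, $\sM_{j,i}$ and $\sM_{j,i+1}$.
Hence $f$ is plain if $i\leq1$, plain modulo $P_j$ if $i\geq L$, and zero if $i\geq L+2$.

Let $i\geq2$, and exclude the case where $j=1$ and $i\geq L$.
Only generators of the first kind contribute, so that $f=\mathbf{p}\sM\rho$.
Here $\sM$ is one of the three matrices, and $\mathbf{p}$ is a row with entries in $\Omega\widehat W+\ell\Omega\widehat W$ for a single $\ell$.
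Assume that $f$ vanishes for $x=\theta$.
So does $\mathbf{p}\sM$, whose entries have degree at most one in $y$.
So does $\mathbf{p}$, because $\det\sM=1$.
But the entries of $\mathbf{p}$ are plain, once $\ell$ is taken as a variable in place of $o$ if it involves $x$.
Thus $f=0$.

This proves the first assertion, coefficient by coefficient.
For the second one, with $i'\in\{2j,2j+1\}$, both $w$ and $s^Lw'$ can contribute to the same coefficient only if $i\in\{L,L+1\}$.
Their sum is then plain modulo $P_j$.
\end{proof}

Choose distinct primes $p_m$, one for each mask, which do not divide $2k$ and are unramified in $\Q(\theta)$.
Let $\Theta$ be the point where $x=\theta$ and $m=p_m^{1/(2k)}$.
By Eisenstein's criterion, the value of each mask has degree $2k$ over the field generated by the other coordinates.
Therefore:
\begin{itemize}
\item[$(*)$] if a rational polynomial vanishes at $\Theta$ and has degree less than $2k$ in some masks, then it still vanishes when these masks are left indeterminate.
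\end{itemize}
Let $W$ and $T$ be the sets of values of $\widehat W$ and $\widehat T$ at $\Theta$.
The evaluation is injective on $\widehat W$.
We use the same letter for a polynomial and for its value at $\Theta$.

\begin{lemma}\label{lem:points}
The deformations near the identity are the evaluations at the points $\xi$ near $\Theta$ such that $P_1(\xi)=0$.
Moreover, (P2) holds.
\end{lemma}

\begin{proof}
Such an evaluation is well defined on $TW$, by $(*)$ and Lemma~\ref{lem:hide}.
Conversely, a deformation agrees on $W$ with the evaluation at some $\xi$.
By induction along the chain, it does so on the generators, and then on $\widehat V$.
Now $\widehat V$ contains $s^Lh^2(1+y^2P_1)$ and $s^Lh^2$, which are equal at $\Theta$.
Hence $P_1(\xi)=0$.

Let $\chi$ be as in (P2) and let $t$ be a generator.
The cross product of $(\chi(t),\chi(t\omega_1),\chi(t\omega_2))$ and $(1,\omega_1,\omega_2)$ is rational and orthogonal to the latter vector, hence zero.
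Thus $\chi(t\omega)=\chi(t)\omega$ for $\omega\in\Omega$.
For a relation $\sum tu=0$ between generators, both $\sum\chi(t)u$ and its product by $\omega_1$ are then rational, so that $\sum\chi(t)u=0$.
By induction along the chain, $\chi(t)=\chi(1)t$ on the generators, hence on $T$.
\end{proof}

\begin{lemma}\label{lem:frame}
One can compute a slope built on $(W,T)$ which satisfies (P1) and such that, if $g$ is the evaluation at $\xi$, then up to bounded factors
$$
\beta(g)=\max_{j\geq2}|P_j(\xi)|+\max_m|m(\xi)-m(\Theta)| .
$$
\end{lemma}

\begin{proof}
Let $\zeta$ range over the thirteen monomials $s^L$ and $m^k$.
We take the numbers $t_i$, before ordering them, to consist of thirteen {\em blocks} $\{t,t+1,t+\zeta\}$, each with its own $t\in T$, and of further free elements of $T$.
A block contributes to $\beta(g)$ the values at $\xi$ of the polynomials $w+\zeta w'$ which vanish at $\Theta$, where $w,w'\in\widehat V$.

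For $\zeta=s^L$, these polynomials lie in $(P_1,\ldots,P_J)$, by $(*)$ and Lemma~\ref{lem:hide}.
They include $s^Lh^{2j}(1+y^2P_j)-s^L\cdot h^{2j}$.
This gives the first term.

For $\zeta=m^k$, write $w=w_0+m^kw_1$, where $w_1\in\Omega\widehat W$ and $w_0\in\widehat V$ has degree less than $k$ in $m$.
Do the same for $w'$.
Then
$$
w+m^kw'=(w_0+p_mw_1')+m^k(w_1+w_0')+(m^{2k}-p_m)w_1' .
$$
By $(*)$ the first two brackets vanish at $\Theta$, so that they are multiples of $P_1$.
Since $m^{2k}-p_m$ itself is of the form $w+m^kw'$, this gives the second term.

We now show that any other triple contributes nothing, for parameters in a nonempty Zariski open set.
It suffices that the solutions of \eqref{eq:coinc} have dimension at most $\dim W$, since they are then the pairs $(\tau u,-\tau'u)$, which no deformation breaks.
This is an open condition, so that one example is enough.
One element of the triple can be moved freely with respect to the other two.
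Up to an invertible rational change, we can thus assume that $\tau'$ is $1$, $\zeta$ or $\zeta-1$, and choose $\tau$.
We take for $\tau$ one of $z_1z_2z_3\omega_1$ and $z_4z_5z_6\omega_2$ which has no mask in common with $\tau'$.
If $\tau'b+\tau b'=0$, then $(*)$, applied to the four masks of $\tau$, shows that $b$ is equal at $\Theta$ to the sum of its monomials divisible by $\tau$.
Such monomials only come from generators which divide $z_1z_2z_3$ or $z_4z_5z_6$, and thus have degree at most $5$.
Hence $b\in\tau W$, as wanted.

Three further open conditions are needed, and none is empty.
\begin{itemize}
\item The columns form a basis.
Take $u_i=m$ in the block of $m^k$, $u_i=1$ in the block of $s^L$, and $v=x_1$.
These forty columns are independent, and can be completed because the vectors $(u,tu)$ span $W\times TW$.
\item The $t_i$'s are distinct and their differences span $T$.
Indeed, $n-27$ of them are free, and $n\geq\dim T+28$ because the $24$ numbers $m^kx_1$ and $m^kx_2$ are independent modulo $T$.
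\item Any $\dim W$ of the $u_i$'s form a basis of $W$.
\end{itemize}
All these conditions are tested by linear algebra over $\Q$, so that an enumeration finds suitable rational parameters.

It remains to get (P1) by multiplying the columns by rational numbers.
The $u_i$'s satisfy a rational relation without zero coefficient, so that we can arrange $e_1+\cdots+e_{n-1}\in U_n$.
The $U_i$'s with $i<n$ span $\Q^n$, so that one of them contains a vector whose last coordinate is nonzero.
We rescale the last column to make this coordinate equal to $1$.
Since $e_i\in U_i$, (P1) follows.
\end{proof}

We can now prove Theorem~\ref{th:undecidable} and Corollary~\ref{cor:undecidable}.

\medskip
\begin{proof}
Let $E$ be the slope of Lemma~\ref{lem:frame}.
It is characterized by coincidences, because $\beta(g)$ vanishes near the identity only for $\xi=\Theta$.
If \eqref{eq:criterion} fails, it therefore fails along rational points $\xi$.
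Their $x$-coordinates form a sequence as in Lemma~\ref{lem:local}, and the equation is solvable.
Hence, if the equation has no solution, $E$ has strong local rules by Proposition~\ref{prop:strong}.

Assume that the equation is solvable.
Let $x$ be a point of the sequence of Lemma~\ref{lem:local} and let $\varepsilon>0$.
By Dirichlet's theorem, there is an integer $1\leq q'\leq K_\varepsilon$, with $K_\varepsilon$ independent of $x$, such that the twelve numbers $q'q(x)m(\Theta)$ are within $\varepsilon$ of integers.
We give to the masks the corresponding values with denominator $q'q(x)$.
This defines a rational deformation $g$ with
$$
q(g)\beta(g)\leq K\varepsilon+KK_\varepsilon\,q(x)\max_{j\geq2}|P_j(x)| .
$$
There are thus rational slopes $E_g\to E$ with $\wdt(E_g)\to0$.
For every $r$, Proposition~\ref{prop:p2c} yields an $r$-legal tiling $\cT(E_g,\delta)$, which is periodic.
This proves the theorem.

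There is a Diophantine equation with a parameter whose solvability is undecidable \cite{Mat93}.
In Lemma~\ref{lem:gap}, the parameter only enters the coefficients of one relation $k_i=\textrm{constant}$.
Hence $N$, $J$ and the degrees of the $P_j$'s are bounded, and so are $L$, $k$ and $n$.
For one of the finitely many values of $n$, solvability remains undecidable among the parameters which yield this value.
This proves the corollary.
\end{proof}

\section{Octagonal tilings}

For $2$-planes of $\R^4$, the criterion of Theorem~\ref{th:width} becomes algebraic again.
It reduces to the condition found in \cite{BF15b,BF17} for weak local rules, where non-planar tilings were used to show its necessity.

\begin{corollary}\label{cor:octagonal}
A nondegenerate slope $E\in G(4,2)$ is characterized by patterns among planar tilings if and only if it is isolated among the slopes which have its subperiods.
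\end{corollary}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:codim2}.
Let $V_i$ and $V$ be the smallest rational subspaces which contain $c_i$ and $E^\perp$, so that $V_i+V_j=V$ for $i\neq j$.
A slope $F$ near $E$ has the subperiods of $E$ exactly when $F^\perp\cap V_i\neq0$ for every $i$.
Assume that $E$ is not isolated, whence $\dim V\geq3$.
It suffices to find such slopes $F\neq E$ with $H(F)\dist(F,E)\to0$.

If $E^\perp$ contains an integer vector $m\neq0$, then each $V_i$ contains $m$ or is a hyperplane of $V$.
The planes $F^\perp\subset V$ through $m$ are suitable.

Otherwise, every $V_i$ has dimension at least $2$.
It constrains the planes $F^\perp\subset V$ only if $\dim V_i=2$ and $\dim V=4$.
If there is no constraint besides $V_1$ and $V_2$, we span $F^\perp$ by $c_2$ and by a nonzero integer vector of $V_1$ whose distance to $\R c_1$ tends to $0$.

If there are three constraints, they are pairwise complementary planes.
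In suitable rational coordinates they are $\R^2\times0$, $0\times\R^2$ and the diagonal, and the planes which meet all three are the $\R\xi\times\R\xi$.
The fourth condition is algebraic in the line $\R\xi$.
Since $E$ is not isolated, it always holds.
We take nonzero integer vectors $\xi$ whose distance to the line defining $E^\perp$ tends to $0$.
\end{proof}

Consider the slope of \cite[Section~7]{BF20}, which is shown there to be generic and characterized by coincidences.
With $a$ the real root of $X^3+X^2-X+1$, its Grassmann coordinates are
$$
\begin{array}{lll}
G_{12}=3-6a^2,&G_{13}=4-6a-4a^2,&G_{14}=-2+7a-4a^2,\\
G_{23}=2-2a+2a^2,&G_{24}=-3+6a+4a^2,&G_{34}=-2+10a .
\end{array}
$$
In the basis $(1,a,a^2)$, the triples $(G_{ij},G_{ik},G_{jk})$ have determinants $-84$, $102$, $136$ and $-100$ for $ijk=123$, $124$, $134$ and $234$.
Hence $U_i=\Z e_i$ for each $i$, and every nearby slope has the subperiods of this one.
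Whatever patterns are forbidden, some planar tiling with another slope thus remains allowed.
The restriction to generic slopes in \cite{BF20} cannot be dropped.

\section{Roots of two}

For $k\geq3$, let $\theta=\sqrt[k]{2}$ and $n=2k-1$.
Let $E_k\in G(n,n-2)$ be the kernel of the matrix whose columns are $\theta^j(1,2j)$ and $\theta^j(1,2j+1)$ for $0\leq j\leq k-3$, followed by $\theta^{k-2}(1,2k-4)$, $\theta^{k-2}(1,2k-4+\theta)$ and $\theta^{k-2}(0,1)$.
For example,
$$
E_4=\ker\begin{pmatrix}
1&1&\theta&\theta&\theta^2&\theta^2&0\\
0&1&2\theta&3\theta&4\theta^2&4\theta^2+\theta^3&\theta^2
\end{pmatrix}.
$$

\begin{corollary}\label{cor:roots}
Every $E_k$ is characterized by coincidences, and none is isolated among the slopes which have its subperiods.
Both among planar tilings and among all tilings:
\begin{itemize}
\item $E_3$ is not characterized by patterns;
\item $E_4$ is characterized by patterns if and only if the continued fraction of $\sqrt[4]{2}$ has bounded partial quotients;
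\item $E_k$ is characterized by patterns for $k\geq5$.
\end{itemize}
\end{corollary}

\begin{proof}
The slope is built on the spans $W$ of $1,\ldots,\theta^{k-2}$ and $T$ of $1,\theta$.
Its columns generate the group $(\Z+\cdots+\Z\theta^{k-2})\times\Z[\theta]$.
This group is equal to $U_i+U_n$ for every $i<n$, and to $U_1+U_2+U_{n-1}$, whence (P1).
If $k\geq4$ and $\chi$ is as in (P2), then both $\chi(\theta)-\chi(1)\theta$ and its product by $\theta$ are rational, whence (P2).

The deformations are given by $g(\theta^j)=x^j$ for $j<k$, where $x\in\R$ is arbitrary.
Because of the coincidence $\theta\cdot\theta^{k-1}=2$, the break $\beta(g)$ is comparable with $|x-\theta|$.
One has $q(g)=q^{k-2}$ if $x=p/q$ in lowest terms, and $q(g)=\infty$ if $x$ is irrational.
Thus \eqref{eq:criterion} reads
$$
\liminf_{p/q\to\theta}\ q^{k-2}\left|\theta-\frac pq\right|>0 .
$$
For $k=3$ this is false, by Dirichlet's theorem.
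For $k=4$ it is equivalent to the boundedness of the partial quotients.
For $k\geq5$ it follows from Roth's theorem \cite{Rot55}, by which $|\theta-p/q|<q^{-5/2}$ has finitely many solutions.
We conclude by Propositions~\ref{prop:built} and~\ref{prop:strong}.
\end{proof}

\end{document}
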